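\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Zp}{\ZZ_{(p)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
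\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Endomorphism rings of modular Jacobians]{Generators of the endomorphism rings of modular Jacobians over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Up to finite index, all homomorphisms over $\QQ$ between Jacobians of modular curves come from modular correspondences. Brunault asked whether the index is always~$1$, as Mazur proved for the endomorphisms of $J_0(N)$ with $N$ prime.

We show that it is $1$ for homomorphisms $J_1(M)\to J_1(N)$, for all $M$ and~$N$, and we give explicit generators.

In general the answer is negative. If $N$ is a product of $r$ distinct primes, then the index in $\End(J_0(N))$ is $\varphi(N)^{3^{r-1}-2^r+1}$ up to powers of $2$ and~$3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $X'$ be geometrically connected modular curves over~$\QQ$, with Jacobians $J$ and~$J'$. Every $g\in\GL_2(\QQ)$ of positive determinant gives a curve in $X_\CC\times X'_\CC$, the closure of the image of the upper half plane $\HH$ under $\tau\mapsto(\tau,g\tau)$. A \emph{modular correspondence} is a divisor on $X\times X'$ that is defined over $\QQ$ and supported on such curves. The modular correspondences induce a subgroup
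\[\cH(X,X')\subset\Hom(J,J'),\]
where $\Hom$ and $\End$ always refer to homomorphisms over~$\QQ$. If the curves are given by adelic level groups $K$ and $K'$ containing $-1$, then $\cH(X,X')$ is spanned by the double cosets $KgK'$.

For $X=X'=X_0(N)$ with $N$ prime, Ribet~\cite{Rib75} proved that this subgroup has finite index, and Mazur~\cite[II.9.5]{Maz77} proved that it is everything. Finiteness of the index was extended by Kani~\cite{Kani} to the curves between $X_1(N)$ and $X_0(N)$, and by Brunault~\cite{Bru} to all modular curves. Brunault asked whether his theorem holds integrally \cite[\S4, Question~(1)]{Bru}.

For the curves $X_1(N)$ it does. To name generators, view $X_1(N)$ as parametrizing elliptic curves $E$ with a point $P$ of order~$N$. For $N\geq5$, $m\geq1$ and $a,d\in\ZZ/N\ZZ$ with $ad\equiv m$, consider the correspondence
\begin{equation}\label{eq:T}
\widetilde T(a,d,m):(E,P)\longmapsto\sum_{(E',P',\mu)}(E',P').
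\end{equation}
The sum is over the isomorphism classes of triples in which $P'\in E'$ has order $N$ and $\mu:E\to E'$ is an isogeny of degree $m$ with
\[\mu(P)=dP'\qquad\text{and}\qquad\widehat\mu(P')=aP.\]
If $2a=2d=0$, then $P'$ and $-P'$ occur together, and we put $T(a,d,m)=\frac12\widetilde T(a,d,m)$. Otherwise we put $T(a,d,m)=\widetilde T(a,d,m)$. In both cases $T(a,d,m)$ is a modular correspondence.

\begin{theorem}\label{thm:one}
For all $M,N\geq1$, we have
\[\Hom(J_1(M),J_1(N))=\cH(X_1(M),X_1(N)).\]
This group is generated by the compositions of maps $T(a,d,m)$ and of pull-backs and push-forwards along degeneracy maps.
\end{theorem}

No prime is inverted here. The theorem includes the prime~$2$, the Eisenstein primes, and the primes whose square divides the level.

For the curves $X_0(N)$ the same statement is false, so the answer to Brunault's question is negative. The next theorem measures the failure at squarefree level, where every endomorphism over $\overline\QQ$ is defined over~$\QQ$ by~\cite{Rib75}.

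\begin{theorem}\label{thm:zero}
Let $N$ be a product of $r\geq1$ distinct primes. Then up to powers of $2$ and~$3$, we have
\[\bigl[\End(J_0(N)):\cH(X_0(N),X_0(N))\bigr]=\varphi(N)^{3^{r-1}-2^r+1}.\]
\end{theorem}

The exponent is $0,0,2,12,50$ for $r=1,2,3,4,5$. The proof constructs the missing endomorphisms. We do not determine the powers of $2$ and~$3$, or the index for non-squarefree~$N$, but Corollary~\ref{cor:between} bounds the exponent of the quotient for every~$N$.

\begin{example}\label{ex:66}
Let $\beta_t:X_0(66)\to X_0(11)$ be given by $\tau\mapsto t\tau$. Then
\[\tfrac15\,(\beta_1^*-\beta_3^*)(\beta_{3*}-\beta_{6*})\]
is an endomorphism of $J_0(66)$ that is not induced by any modular correspondence. See the end of Section~\ref{sec:extra}.
\end{example}

\begin{remark}
Agashe, Ribet and Stein~\cite{ARS} study the commutative ring generated by the Hecke operators~$T_n$. They show that it is saturated in the endomorphism ring at the primes not dividing~$N$, and that it need not be saturated at the other primes. When there are oldforms, that ring has infinite index in the endomorphism ring. Helm~\cite{Helm} describes Hecke-equivariant homomorphisms between Jacobians of Shimura curves, away from a set of maximal ideals containing the Eisenstein ones.
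\end{remark}

\begin{remark}
The difference between the two theorems comes from the Shimura subgroup, which appears in the kernel of the degeneracy maps for $J_0(N)$ by work of Ribet~\cite{Rib84} and Ling~\cite{Ling}. Derickx, Jeon, Kwon and Orli\'c~\cite{DJKO} use this kernel to describe homomorphisms from elliptic curves to~$J_0(N)$.
\end{remark}

\subsection{Overview and methods}

As in Mazur's proof, we test a homomorphism $\phi$ on the tangent vector $\partial$ at the cusp~$\infty$. Section~\ref{sec:corr} fixes notation and computes $T(a,d,m)\partial$.

The proof of Theorem~\ref{thm:one} then takes two steps. Section~\ref{sec:neron} shows that the vectors $T(a,d,m)\partial$ span the Lie algebra of the N\'eron model. If $N$ divides~$M$, this lets us subtract a correspondence from $\phi$ so that $\phi\partial=0$. By Atkin--Lehner theory, some multiple of what remains comes from lower levels. Section~\ref{sec:ihara} uses Ihara's Lemma to show that no multiple is needed, and to reduce to the case where one level divides the other.

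Section~\ref{sec:zero} proves Theorem~\ref{thm:zero} by testing on the tangent vectors at all cusps. Section~\ref{sec:bonus} records two short consequences of Theorem~\ref{thm:one}.

\section{The correspondences appearing in the main results}\label{sec:corr}

\subsection{Cusp forms and degeneracy maps}

Write $q=\exp(2\pi i\tau)$ and $E_z=\CC/(\ZZ z+\ZZ)$. We identify $\Gamma_1(N)\backslash\HH$ with the non-cuspidal part of $X_1(N)(\CC)$ by
\[\tau\longmapsto(E_{N\tau},\tau).\]
The regular differentials over $\QQ$ are then the $f\,dq/q$ with $f=\sum a_n(f)q^n$ in the space $S(N)$ of weight two cusp forms for $\Gamma_1(N)$ with rational coefficients. The tangent space of $J_1(N)$ is the dual of $S(N)$, and it contains
\[\partial:f\longmapsto a_1(f).\]
A homomorphism $\phi:J_1(M)\to J_1(N)$ is determined by its pull-back $\phi^*:S(N)\to S(M)$, and we write $\phi$ also for the map on tangent spaces. The usual Hecke operator $T_n$ on $S(N)$ is the pull-back of an endomorphism, again denoted by $T_n$, and $a_1(T_nf)=a_n(f)$.

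For $tN\mid M$, let $\beta_t:X_1(M)\to X_1(N)$ be the \emph{degeneracy map} $\tau\mapsto t\tau$, and let $\alpha=\beta_1$. On forms we have $\beta_t^*f=tf(q^t)$, hence
\begin{equation}\label{eq:push}
\alpha_*\partial=\partial\qquad\text{and}\qquad\beta_{t*}\partial=0\quad\text{for }t>1.
\end{equation}
We use the same notation for the curves $X_0(N)$.

We need the known result over $\QQ$ in the following form.

\begin{proposition}[{\cite[Theorem 1 and Lemma 2]{Bru}, see also \cite{Kani}}]\label{prop:rational}
The group $\cH(X,X')$ has finite index in $\Hom(J,J')$. Pull-back identifies $\Hom(J_1(M),J_1(N))\otimes\QQ$ with the space of linear maps $S(N)\to S(M)$ that commute with $T_n$ for all $n$ coprime to~$MN$.\qed
\end{proposition}

\subsection{The first coefficient}

Let $N\geq5$, $\zeta=\exp(2\pi i/N)$ and $z=N\tau$. Each $v=(v_1,v_2)\in(\ZZ/N\ZZ)^2$ of order $N$ gives a map
\begin{equation}\label{eq:chart}
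\HH\longrightarrow X_1(N)(\CC),\qquad z\longmapsto\bigl(E_z,(v_1z+v_2)/N\bigr).
\end{equation}
For $f\in S(N)$, write the pull-back of $f\,dq/q$ along this map as $\sum_{k\geq1}c_v(k)q^k\,dq/q$.

\begin{lemma}\label{lem:first}
We have
\[a_1\bigl(\widetilde T(a,d,m)^*f\bigr)=\frac1N\sum_b\zeta^{-bd}c_{(a,b)}(m),\]
where $b$ runs over the classes modulo $N$ such that $(a,b)$ has order~$N$.
\end{lemma}

\begin{proof}
Take $(E,P)=(E_z,z/N)$. The isogenies of degree $m$ out of $E$ are the maps $\mu:E_z\to E_{z'}$ with $z'=(sz+t)/u$, where $su=m$ and $t$ runs modulo~$u$. Here $\mu$ and $\widehat\mu$ are multiplication by $s$ and $u$ on~$\CC$. For $P'=(v_1z'+v_2)/N$, the conditions in \eqref{eq:T} become
\[u\equiv dv_1,\qquad t\equiv-dv_2,\qquad sv_1\equiv a\pmod N.\]
Letting $t$ run modulo $uN$ counts each triple $N$ times, so
\[\widetilde T(a,d,m)^*f=\frac1N\sum_{s,u,v,t}\frac su\sum_{k\geq1}c_v(k)\exp\Bigl(\frac{2\pi ikt}{uN}\Bigr)q^{ks/u}.\]
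Only $k=u/s$ contributes to the coefficient of~$q$. For fixed $s$, $u$ and $v$ with $s\mid u$, the sum of $\exp(2\pi it/(sN))$ over the $u$ values of $t$ vanishes unless $s=1$. For $s=1$, we have $u=m$ and $v_1=a$, and the sum is $m\zeta^{-dv_2}$.
\end{proof}

\begin{remark}
The divisors \eqref{eq:T} are Heegner divisors for a lattice of signature $(2,2)$, and Lemma~\ref{lem:first} parallels the formula for the first Fourier--Jacobi coefficient of a Borcherds product~\cite{Bor}. We do not use that theory.
\end{remark}

\section{Relating the correspondences to the N\'eron model}\label{sec:neron}

For an abelian variety $B$ over $\QQ$, let $\Lambda(B)$ be the Lie algebra of its N\'eron model over~$\ZZ$. It is a lattice in the tangent space, and all homomorphisms respect these lattices. This section proves the following.

\begin{proposition}\label{prop:span}
For $N\geq5$, the lattice $\Lambda(J_1(N))$ contains $\partial$ and is spanned by the vectors $T(a,d,m)\partial$.
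\end{proposition}

\subsection{The integral model}

Fix $N\geq5$. Let $\cX$ be the normalization of the $j$-line $\PP^1_\ZZ$ in $X_1(N)$, and let $\cY$ be the part where $j$ is finite. We use three facts from Katz and Mazur \cite[\S1.6, Theorem 5.1.1, Chapter~8]{KM}.

\begin{enumerate}
\item[(a)] The points of exact order $N$, in Drinfeld's sense, on an elliptic curve $\cE$ over any base form a closed subscheme $Z(\cE)\subset\cE[N]$ that is finite and flat over the base. The coarse moduli scheme of such points is~$\cY$.

\item[(b)] Let $E$ be an elliptic curve over $\overline\FF_p$, let $W=W(\overline\FF_p)$, and let $\cE$ be the universal deformation of $E$ over $D\cong W[[u]]$. Then $Z(\cE)$ is regular, and the ring of $Z(\cE)/\Aut(E)$ is the product of the completed strict local rings of $\cY$ above $j(E)$.

\item[(c)] The $N$-torsion of the Tate curve $\cE$ over $\ZZ((Q))$ has ring
\[\prod_{a=0}^{N-1}\ZZ((Q))[x]/(x^N-Q^a).\]
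If $R_\infty$ is the normalization of $\ZZ[[Q]]$ in $Z(\cE)$, then the completion of $\cX$ along $j=\infty$ is given by the invariants of $R_\infty$ under~$\pm1$.
\end{enumerate}

In (c), write $a/N=a'/h$ in lowest terms. The points of order $N$ are those for which $x^h/Q^{a'}$ is a primitive root of unity of order~$N/h$. So the $a$th factor of $R_\infty$ is $\ZZ[\zeta_{N/h}][[t]]$, where $t$ is a monomial in $x$ and $Q$ and $t^h/Q$ is a root of unity. In particular, $R_\infty$ is regular.

\subsection{The singularities}

To compare $\cX$ with the N\'eron model, we show that its singularities are rational. \v Cesnavi\v cius, Neururer and Saha~\cite{CNS} use rational singularities for the same purpose. The main work is in characteristics $2$ and~$3$, where the automorphism groups act wildly.

\begin{lemma}\label{lem:quotient}
Let a finite group $G$ act on a regular ring $R$ of dimension two, with $R$ finite over the excellent ring $R^G$. If $Y\to\Spec R^G$ is a resolution of singularities, then $H^1(Y,\cO)$ embeds into $H^1(G,R)$.
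\end{lemma}

\begin{proof}
Let $Y'$ be the normalization of $Y$ in the total ring of fractions of~$R$, so that $Y=Y'/G$. As $Y'$ is normal, and proper and birational over the regular scheme $\Spec R$, we have $H^0(Y',\cO)=R$ and $H^1(Y',\cO)=0$ by \cite[Proposition~1.2]{Lip}. The two spectral sequences for equivariant cohomology now give
$H^1(Y,\cO)\subset H^1_G(Y',\cO)=H^1(G,R)$.
\end{proof}

\begin{lemma}\label{lem:deformation}
In (b), let $p\in\{2,3\}$, $j(E)=0$ and $G=\Aut(E)/\{\pm1\}$. Then $H^1(G,D)=H^2(G,D)=0$.
\end{lemma}

\begin{proof}
Let $\ell=5-p$. We have $G\cong\SL_2(\FF_\ell)/\{\pm1\}$, which is $A_4$ for $p=2$ and $S_3$ for $p=3$. This group acts on $X(\ell)_W\cong\PP^1_W$ with quotient the $j$-line. There is one supersingular point, with completed local ring~$D$, and all other closed points have stabilizers of order prime to~$p$.

For $i\geq1$, the $i$th group cohomology sheaf of $\cO$ on the $j$-line is therefore supported at one closed point, with stalk $H^i(G,D)$. The structure sheaves of both projective lines have no higher cohomology, so
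\[H^i(G,D)=H^i_G(X(\ell)_W,\cO)=H^i(G,W)\qquad(i\geq1).\]
Finally, $H^1(G,W)=0$, and $H^2(G,W)=\Hom(G,W[1/p]/W)$ vanishes because $G$ has no quotient of order~$p$.
\end{proof}

\begin{proposition}\label{prop:ratsing}
The singularities of $\cX$ are rational, and $\Lambda(J_1(N))=H^1(\cX,\cO)$.
\end{proposition}

\begin{proof}
Let $\rho:\widetilde\cX\to\cX$ be a resolution. As $X_1(N)$ has a rational point, Raynaud's theorem \cite[9.5/4]{BLR} gives $\Lambda(J_1(N))=H^1(\widetilde\cX,\cO)$. So we have to show that the finite length sheaf $R^1\rho_*\cO$ vanishes, which we may check after completion.

We start at the cusps. Let $R_0\subset R_\infty$ be the sum of the groups $\ZZ[\zeta_{N/h}]t^i$ with $0\leq i<h$ in all factors. It is stable under $\pm1$, and $R_\infty=R_0\otimes\ZZ[[Q]]$. Hence multiplication by $Q$ is injective on $H^1(\{\pm1\},R_\infty)$. By Lemma~\ref{lem:quotient}, the sheaf $R^1\rho_*\cO$ vanishes above $j=\infty$.

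Now take the notation of (b), with $Z=Z(\cE)$ and $G=\Aut(E)/\{\pm1\}$. A Weierstrass coordinate $x$ gives a flat double cover $\cE\to\PP=\PP^1_D$, and $G$ acts on~$\PP$. Let $Z^+\subset\PP$ be the reduced image of~$Z$. Both $Z$ and $Z^+$ are reduced divisors in regular schemes, and the cover is \'etale at the generic points of~$Z$. So $Z$ is the pull-back of~$Z^+$. By flat descent $Z^+$ is regular, and it equals $Z/\{\pm1\}$. By Lemma~\ref{lem:quotient}, it suffices to prove
\[H^1(G,\cO(Z^+))=0.\]

This is clear if $p\nmid\#G$, so assume $p\in\{2,3\}$ and $j(E)=0$. The degree $\nu=\frac12N^2\prod_{\ell\mid N}(1-\ell^{-2})$ of $Z^+$ over $D$ is divisible by~$12$, because $N\geq5$. We define a second $G$-stable divisor $Z'\subset\PP$ of degree~$\nu$. For $p=3$, take $\nu/3$ times the reduced image of the points of order~$2$. For $p=2$, take $\nu/4$ times the reduced image of the points of order~$3$. The group $G$ permutes the local factors of $\cO(Z')$ with stabilizers of order prime to~$p$, so $H^i(G,\cO(Z'))=0$ for $i\geq1$.

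Let $F$ and $F'$ be the monic polynomials in $D[1/p][x]$ that define $Z^+$ and $Z'$ over $D[1/p]$. The function $F/F'$ is $G$-invariant, since on the generic fibre it has an invariant divisor and takes the value $1$ at $x=\infty$. Its divisor on $\PP$ is $Z^+-Z'$ plus a multiple of the prime divisor $\mathrm{div}(p)$. After multiplication by a power of~$p$, it gives an equivariant isomorphism $\cO(-Z')\cong\cO(-Z^+)$. Therefore
\[\cO(Z^+)/D\cong H^1(\PP,\cO(-Z^+))\cong H^1(\PP,\cO(-Z'))\cong\cO(Z')/D\]
as $G$-modules. We get an exact sequence
\[H^1(G,D)\longrightarrow H^1(G,\cO(Z^+))\longrightarrow H^1(G,\cO(Z')/D)=H^2(G,D),\]
and Lemma~\ref{lem:deformation} finishes the proof.
\end{proof}

\subsection{Principal parts}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
The cusp $\infty$ is a section of the smooth locus of $\cX$ with parameter~$q$. The Abel--Jacobi map based at this cusp extends from the smooth locus to the N\'eron model, so $\Lambda(J_1(N))$ contains $\partial$, and hence every $T(a,d,m)\partial$.

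Conversely, by Proposition~\ref{prop:ratsing}, every element of $\Lambda(J_1(N))$ is represented by a \v Cech cocycle $\xi\in\cO(\cY)[1/j]$. Up to sign, it pairs with $f\in S(N)$ by the sum $\langle\xi,f\rangle$ of the residues of $\xi f\,dq/q$ at the cusps.

The pull-back of $\xi$ along \eqref{eq:chart} with $v=(a,b)$ is its value at the point $x=\zeta^bq^a$ of the Tate curve with $Q=q^N$. By (a) and (c), this pull-back has the form
\begin{equation}\label{eq:xi}
\sum_m\ \sum_{d:\,ad\equiv m}e(a,d,m)\,\zeta^{-bd}q^{-m},
\end{equation}
with integers $e(a,d,m)$ that do not depend on $b$ and vanish for large~$m$.

We claim that these integers can be chosen with $e(-a,-d,m)=e(a,d,m)$. The series \eqref{eq:xi} is the same for $v$ and $-v$, which proves the claim for $2a\neq0$. Suppose $2a=0$. Every admissible $b$ is then congruent modulo $a$ to a unit of $\ZZ/N\ZZ$, so a function of the form $b\mapsto\sum_{ad\equiv m}e_d\zeta^{-bd}$ with $e_d\in\ZZ$ is determined by its value at $b=1$. In our case this value is real, so it is an integral combination of $1$ and the numbers $\zeta^d+\zeta^{-d}$. That settles $a=0$. For $a=N/2$, the condition $ad\equiv m$ prescribes the parity of~$d$. If $N/2$ is odd, then we correct the parity using $\zeta^{d+N/2}=-\zeta^d$. If $N/2$ is even, then $\ZZ[\zeta]=\ZZ[\zeta^2]\oplus\zeta\ZZ[\zeta^2]$, so the terms of the wrong parity add up to zero. This proves the claim.

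The $q$-discs of the maps \eqref{eq:chart} together cover a neighbourhood of the cusps with degree~$2N$. With Lemma~\ref{lem:first}, this gives
\begin{align*}
\langle\xi,f\rangle&=\frac1{2N}\sum_{m\geq1}\sum_{a,b,d}e(a,d,m)\zeta^{-bd}c_{(a,b)}(m)\\
&=\frac12\sum_{m\geq1}\sum_{a,d}e(a,d,m)\,a_1\bigl(\widetilde T(a,d,m)^*f\bigr).
\end{align*}
We have $\widetilde T(-a,-d,m)=\widetilde T(a,d,m)$. By the claim, the functional $\langle\xi,\cdot\rangle$ is therefore the sum of $e(a,d,m)T(a,d,m)\partial$ over $m$ and over the pairs $(a,d)$ up to sign.
\end{proof}

\section{\texorpdfstring{$q$}{q}-expansions and Ihara's Lemma}\label{sec:ihara}

From here on we work at one prime~$p$. Let $A=\QQ/\Zp$. An element of $\Hom(J,J')\otimes\QQ$ is called \emph{integral} if it lies in $\Hom(J,J')\otimes\Zp$. Equivalently, it respects the first singular homology, or cohomology, with coefficients in~$\Zp$.

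Section~\ref{sec:characters} shows how to lower the level of a homomorphism whose $q$-expansions are series in~$q^\ell$. Sections \ref{sec:towers} and~\ref{sec:splitting} split such a part off an arbitrary homomorphism, for $\ell\neq p$. Section~\ref{sec:induction} contains the induction.

\subsection{Characters}\label{sec:characters}

We identify $H^1(X_1(n),A)$ with the group of homomorphisms $\Gamma_1(n)\to A$ that vanish on the unipotent elements. Indeed, for $n\geq5$ no other elements have a fixed point in $\HH\cup\PP^1(\QQ)$, and for $n\leq4$ the genus is zero and the unipotent elements generate $\Gamma_1(n)$.

\begin{lemma}\label{lem:generate}
The group $\Gamma_1(n)$ is generated by $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, $\begin{psmallmatrix}1&0\\n&1\end{psmallmatrix}$ and any one of its congruence subgroups. Hence every map $\beta_t^*:H^1(X_1(n),A)\to H^1(X_1(m),A)$ is injective.
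\end{lemma}

\begin{proof}
The closed subgroup of $\SL_2(\widehat\ZZ)$ generated by the two matrices contains, for each prime~$\ell$, the groups $\begin{psmallmatrix}1&\ZZ_\ell\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\n\ZZ_\ell&1\end{psmallmatrix}$. For $\ell\nmid n$, these generate $\SL_2(\ZZ_\ell)$. For $\ell\mid n$, they move any column $(a,c)\equiv(1,0)\bmod n$ first to $(a,n)$, then to $(1,n)$, and then to $(1,0)$. So the closed subgroup is the closure of $\Gamma_1(n)$, which is the first statement. A character in the kernel of $\beta_t^*$ vanishes on a congruence subgroup, so the second statement follows.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $\ell$ be a prime dividing~$M$, possibly $\ell=p$. Let $\phi:J_1(M)\to J_1(N)$ be integral, and suppose $\phi^*f\in\QQ[[q^\ell]]$ for all $f\in S(N)$. Then $\phi=\phi'\beta_{\ell*}$ with $\phi':J_1(M/\ell)\to J_1(N)$ integral.
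\end{corollary}

\begin{proof}
The form $(\phi^*f)(\tau/\ell)$ is invariant under $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$, $\begin{psmallmatrix}1&0\\M/\ell&1\end{psmallmatrix}$ and a congruence subgroup, so it lies in $S(M/\ell)$. Hence $\phi$ factors through $\beta_{\ell*}$ after tensoring with~$\QQ$. The factor $\phi'$ is integral because $\beta_\ell^*$ is injective on cohomology with coefficients in~$A$.
\end{proof}

\subsection{Ihara's Lemma}\label{sec:towers}

Let $\ell\nmid n$ be a prime, and let $X'$ be the modular curve of $\Gamma_1(n)\cap\Gamma_0(\ell)$. Ihara's Lemma, in the form given by Ribet \cite[\S4]{Rib84}, says that
\begin{equation}\label{eq:ihara}
(\alpha^*,\beta_\ell^*):H^1(X_1(n),A)^2\longrightarrow H^1(X',A)
\end{equation}
is injective. We need to replace $X'$ by $X_1(n\ell)$. A strengthening of the same kind is used in~\cite{CDT}.

\begin{lemma}\label{lem:ihara}
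The map $(\alpha^*,\beta_\ell^*):H^1(X_1(n),A)^2\to H^1(X_1(n\ell),A)$ is injective.
\end{lemma}

\begin{proof}
We may assume $n\geq5$. Suppose that $\chi=\alpha^*x+\beta_\ell^*x'\in H^1(X',A)$ vanishes on $X_1(n\ell)$. By \eqref{eq:ihara}, it is enough to show $\chi=0$. The cover $X_1(n\ell)\to X'$ has degree $\ell-1$, which settles the case $\ell=p$.

For $\ell\neq p$, take the normal proper models of \cite{KM} over $W(\overline\FF_\ell)$, and a finite group $A'\subset A$ containing the values of $x$ and~$x'$. The model of $X_1(n)$ is smooth, so $x$ and $x'$ are the classes of \'etale $A'$-torsors on it. Hence $\chi$ is the class of an \'etale $A'$-torsor $\mathcal T$ on the model of~$X'$.

The pull-back of $\mathcal T$ to the model of $X_1(n\ell)$ is trivial on the geometric generic fibre and along a cuspidal section. So it is trivial on the generic fibre, and by normality it has a global section~$\sigma$. A deck transformation of the cover changes $\sigma$ by a constant in~$A'$. This constant is zero, because the deck transformations fix the supersingular points: the only Drinfeld point of order $\ell$ on a supersingular curve over $\overline\FF_\ell$ is the origin. So $\sigma$ descends to $X'$, and $\chi=0$.
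\end{proof}

The next result plays the role of a $q$-expansion principle for singular cohomology.

\begin{proposition}\label{prop:tower}
Let $\ell\neq p$ be a prime dividing~$M$. Suppose that $y_0,y_1,\ldots\in H^1(X_1(M),A)$ satisfy $\alpha^*y_k=\beta_\ell^*y_{k+1}$ on $X_1(M\ell)$ for all $k\geq0$. Then $y_0=0$.
\end{proposition}

\begin{proof}
Write $M=n\ell^e$ with $\ell\nmid n$, and put $\delta=\begin{psmallmatrix}\ell^e&0\\0&1\end{psmallmatrix}$ and $\Gamma=\Gamma_1(n)\cap\Gamma(\ell^{2e})$. Applying the hypothesis $e$ times gives
\[y_e(\gamma)=y_0(\delta^{-1}\gamma\delta)\qquad\text{for all }\gamma\in\Gamma.\]
So $y_e|_\Gamma$ is invariant under conjugation by both $\Gamma_1(M)$ and $\delta\Gamma_1(M)\delta^{-1}$. These groups contain $\begin{psmallmatrix}1&1\\0&1\end{psmallmatrix}$ and $\begin{psmallmatrix}1&0\\n&1\end{psmallmatrix}$ respectively. By Lemma~\ref{lem:generate}, the character $y_e|_\Gamma$ is invariant under $\Gamma_1(n)$.

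The Sylow $p$-subgroups of $\Gamma_1(n)/\Gamma=\SL_2(\ZZ/\ell^{2e}\ZZ)$ are cyclic or generalized quaternion. They have trivial Schur multiplier, so $H^2(\Gamma_1(n)/\Gamma,A)=0$. Hence $y_e|_\Gamma$ extends to a homomorphism $x:\Gamma_1(n)\to A$. Every unipotent element of $\Gamma_1(n)$ has its $\ell^{2e}$th power in $\Gamma$, so $x\in H^1(X_1(n),A)$. As $\Gamma_1(M)/\Gamma$ is an $\ell$-group, we have $y_e=\alpha^*x$.

In the same way, $y_{e+1}=\alpha^*x'$ with $x'\in H^1(X_1(n),A)$. Now $\alpha^*x=\beta_\ell^*x'$ holds on $X_1(M\ell)$, hence on $X_1(n\ell)$ by Lemma~\ref{lem:generate}. Lemma~\ref{lem:ihara} gives $x=0$, so $y_e=0$. By injectivity of $\alpha^*$, the classes $y_{e-1},\ldots,y_0$ vanish as well.
\end{proof}

\subsection{Splitting a homomorphism}\label{sec:splitting}

\begin{proposition}\label{prop:split}
Let $\ell\neq p$ be a prime dividing $M$, with $\ord_\ell(N)\leq\ord_\ell(M)$. Let $M'$ be obtained from $M$ by replacing its $\ell$-part by that of~$N$. Then every integral $\phi:J_1(M)\to J_1(N)$ can be written as
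\[\phi=\psi\alpha_*+\phi'\beta_{\ell*},\]
where $\psi:J_1(M')\to J_1(N)$ and $\phi':J_1(M/\ell)\to J_1(N)$ are integral and
\begin{equation}\label{eq:psi}
a_{\ell^kn}(\psi^*f)=a_n(\phi^*T_{\ell^k}f)\qquad\text{for all }f\in S(N),\ k\geq0,\ \ell\nmid n.
\end{equation}
\end{proposition}

\begin{proof}
For a power series $f$, let $f^\flat=\sum_{\ell\nmid n}a_n(f)q^n$. Define $\Psi:S(N)\to\QQ[[q]]$ by
\[\Psi f=\sum_{k\geq0}(\phi^*T_{\ell^k}f)^\flat(q^{\ell^k}).\]

We first show that $\Psi=\psi^*$ for some $\psi\in\Hom(J_1(M'),J_1(N))\otimes\QQ$. For a newform $h$ of level $N_h\mid N$, let $V_h$ be the complex span of the forms $h(q^{\ell^i})$ with $\ell^i\mid N/N_h$. The space $S(N)\otimes\CC$ is spanned by the forms $v(q^t)$ with $v\in V_h$ and $t$ a divisor of $N/N_h$ prime to~$\ell$. The operators $T_{\ell^k}$ of level $N$ preserve $V_h$ and commute with $q\mapsto q^t$.

Fix $h$ and~$t$. By Proposition~\ref{prop:rational} and the theory of newforms, there are linear forms $\lambda_s$ on $V_h$ with
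\[\bigl(\phi^*(v(q^t))\bigr)^\flat=\sum_s\lambda_s(v)\,h^\flat(q^s),\]
where $s$ runs over the positive integers prime to $\ell$ with $sN_h\mid M$. Every $v\in V_h$ satisfies
\begin{equation}\label{eq:euler}
v=\sum_{k\geq0}a_1(T_{\ell^k}v)\,h^\flat(q^{\ell^k}).
\end{equation}
So the forms $v\mapsto a_1(T_{\ell^k}v)$ span the dual of $V_h$, and we can write $\lambda_s(v)=a_1(U_sv)$ with $U_s$ a linear combination of the~$T_{\ell^k}$. Applying \eqref{eq:euler} to $U_sv$ gives
\[\Psi(v(q^t))=\sum_s(U_sv)(q^s).\]
The right hand side has level $M'$ and belongs to the newform~$h$. Proposition~\ref{prop:rational} now provides~$\psi$, and \eqref{eq:psi} holds by construction.

Next we show that $\psi$ is integral. Let $\psi_1=\psi\alpha_*:J_1(M)\to J_1(N)$. The map $f\mapsto f^\flat$ from $S(M)$ to $S(M\ell)$ is $\alpha^*-\ell^{-1}\beta_\ell^*T_\ell$, so \eqref{eq:psi} reads
\[(\alpha^*-\ell^{-1}\beta_\ell^*T_\ell)\,T_\ell^k\,\psi_1^*=(\alpha^*-\ell^{-1}\beta_\ell^*T_\ell)\,\phi^*\,T_{\ell^k}.\]
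Homomorphisms are determined by their action on differentials, so the same identity holds on singular cohomology with rational coefficients. Its right hand side is integral. For $x\in H^1(X_1(N),\Zp)$, the images $y_k\in H^1(X_1(M),A)$ of the classes $\ell^{-k}T_\ell^k\psi_1^*x$ therefore satisfy the hypothesis of Proposition~\ref{prop:tower}. We get $y_0=0$, so $\psi_1$ is integral. By Lemma~\ref{lem:generate}, so is~$\psi$.

Finally, \eqref{eq:psi} with $k=0$ shows that Corollary~\ref{cor:lower} applies to $\phi-\psi_1$.
\end{proof}

\subsection{The induction}\label{sec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\cG(M,N)$ be the $\Zp$-span of the compositions $J_1(M)\to J_1(N)$ named in the theorem. As $p$ is arbitrary, it suffices to show that every integral $\phi:J_1(M)\to J_1(N)$ lies in $\cG(M,N)$.

We use induction on~$MN$. If $M\leq4$ or $N\leq4$, then $\phi=0$. The transpose of $T(a,d,m)$ is $T(d,a,m)$, so we are free to replace $\phi$ by its dual and interchange $M$ and~$N$.

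Suppose that $\ord_\ell(M)\neq\ord_\ell(N)$ for some prime $\ell\neq p$. We may assume $\ord_\ell(M)>\ord_\ell(N)$. In Proposition~\ref{prop:split}, both $M'$ and $M/\ell$ are then smaller than~$M$, and we are done by induction.

In the remaining case, $M$ and $N$ differ only at~$p$, and we may assume $N\mid M$. By Proposition~\ref{prop:span}, we have $\phi\partial\in\Lambda(J_1(N))\otimes\Zp$, and there is a $c\in\cG(N,N)$ with $c\partial=\phi\partial$. After subtracting $c\alpha_*$, we have $\phi\partial=0$. For $n$ coprime to~$M$, the map $\phi^*$ commutes with $T_n$, so
\begin{equation}\label{eq:vanish}
a_n(\phi^*f)=0\qquad\text{for all }f\in S(N).
\end{equation}

Let $\ell\neq p$ divide $M$, and apply Proposition~\ref{prop:split}, now with $M'=M$. The term $\phi'\beta_{\ell*}$ lies in $\cG(M,N)$ by induction, so we may replace $\phi$ by~$\psi$. By \eqref{eq:psi}, if \eqref{eq:vanish} held for some $n$ prime to~$\ell$, then it now holds for all $\ell^kn$. We do this for each such $\ell$ in turn.

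If $p\nmid M$, then we end with \eqref{eq:vanish} for all~$n$, so $\phi=0$. If $p\mid M$, then we end with \eqref{eq:vanish} for all $n$ prime to~$p$. In that case Corollary~\ref{cor:lower} with $\ell=p$ and the induction hypothesis finish the proof.
\end{proof}

\section{The index for \texorpdfstring{$J_0(N)$}{J0(N)}}\label{sec:zero}

In this section, $N$ is squarefree and $p\geq5$. All groups of homomorphisms and all lattices are tensored with~$\Zp$. Write $\cH(N)=\cH(X_0(N),X_0(N))$ and $\Lambda_N=\Lambda(J_0(N))$, and let $w_m$ be the Atkin--Lehner involution for $m\mid N$.

\subsection{A filtration}

The Deligne--Rapoport model of $X_0(N)$ over $\Zp$ is smooth if $p\nmid N$. Otherwise it is semistable, and its special fibre has two components, which $w_p$ interchanges. So the dual of $\Lambda_N$ consists of the forms $f$ such that $f$, and also $w_p^*f$ if $p\mid N$, has coefficients in $\Zp$ (see \cite[\S2]{Maz78}). In particular,
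\begin{equation}\label{eq:cyclic}
\Lambda_N=\cH(N)\partial.
\end{equation}

For a prime $\ell\mid N$, let $b_\ell=\beta_\ell^*\beta_{\ell*}$ with $\beta_\ell:X_0(N)\to X_0(N/\ell)$. The ring of double cosets for $X_0(N)$ is a tensor product of spherical and Iwahori Hecke rings. By their standard presentations, $\cH(N)$ is generated by the $T_\ell$ for $\ell\nmid N$ and the $b_\ell$ and $w_\ell$ for $\ell\mid N$. Operators and degeneracy maps belonging to different primes commute. Put
\[z_\ell=b_\ell w_\ell+w_\ell b_\ell-(\ell+1)w_\ell.\]
The relations $w_\ell^2=1$ and $b_\ell^2=(\ell+1)b_\ell$ show that $z_\ell$ is central. Let $R_N$ be the commutative ring generated by the $T_\ell$ for $\ell\nmid N$ and the $z_\ell$ and $w_\ell$ for $\ell\mid N$.

For $m\mid N$, using the degeneracy maps $X_0(N)\to X_0(N/m)$, we define
\[\cH_m=\sum_{n\mid m}\beta_n^*R_{N/m}\beta_{m*},\qquad L_m=\sum_{n\mid m}\beta_n^*\Lambda_{N/m},\qquad v_m(\phi)=\phi w_m\partial.\]

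\begin{lemma}\label{lem:triangular}
We have $\cH(N)=\sum_{m\mid N}\cH_m$, and $t\mapsto t\partial$ is an isomorphism $R_N\to\Lambda_N$. The map $v_m$ is an isomorphism $\cH_m\to L_m$, and it vanishes on $\cH_{m'}$ if $m'\nmid m$.
\end{lemma}

\begin{proof}
The ring generated by $b_\ell$ and $w_\ell$ is spanned over $\Zp[z_\ell]$ by $1$, $w_\ell$, $b_\ell$ and $w_\ell b_\ell$. From $z_\ell b_\ell=b_\ell w_\ell b_\ell=\beta_\ell^*T_\ell\beta_{\ell*}$ we get
\[z_\ell^kb_\ell=\beta_\ell^*T_\ell^k\beta_{\ell*}\qquad\text{and}\qquad z_\ell^kw_\ell b_\ell=\alpha^*T_\ell^k\beta_{\ell*},\]
with $T_\ell$ of level $N/\ell$. Taking products over all primes gives $\cH(N)=\sum_m\cH_m$.

If a prime $\ell$ divides $m'$ but not~$m$, then $\beta_{\ell*}w_m\partial=w_m\beta_{\ell*}\partial=0$ by \eqref{eq:push}. This gives the vanishing. With $m=1$ and \eqref{eq:cyclic}, it also gives $R_N\partial=\Lambda_N$. As $R_N$ is commutative, an element that kills $\partial$ then kills $\Lambda_N$, so it is zero.

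Finally, $\beta_mw_m=\alpha$ gives $v_m(\sum_n\beta_n^*t_n\beta_{m*})=\sum_n\beta_n^*t_n\partial$. The sum defining $L_m$ is direct by the theory of newforms, so $v_m:\cH_m\to L_m$ is bijective.
\end{proof}

Order the divisors of $N$ by size. Let $F_m$ be the group of all $\phi\in\End(J_0(N))$ with $v_{m'}(\phi)=0$ for all $m'<m$, and let $E_m=v_m(F_m)$. By Lemma~\ref{lem:triangular}, we have $F_m\cap\cH(N)=\bigoplus_{m'\geq m}\cH_{m'}$, and this has finite index in $F_m$ by Proposition~\ref{prop:rational}. Writing $\overline L_m=\Lambda_N\cap\QQ L_m$, we conclude
\begin{equation}\label{eq:index}
L_m\subset E_m\subset\overline L_m\qquad\text{and}\qquad[\End(J_0(N)):\cH(N)]=\prod_{m\mid N}[E_m:L_m].
\end{equation}

\subsection{Shimura subgroups}

For $d\mid N$, let $\Sigma_d$ be the $p$-primary part of the kernel of $J_0(d)\to J_1(d)$. Inside $J_0(d)[p^\infty]=H^1(X_0(d),\mu_{p^\infty})$, it consists of the characters of $\Gamma_0(d)/\Gamma_1(d)=(\ZZ/d\ZZ)^*$ of $p$-power order. All of these occur: they vanish on elliptic elements as $p\geq5$, and on parabolic elements as $d$ is squarefree.

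It follows that $\#\Sigma_d$ is the $p$-part of $\varphi(d)$, that $\Sigma_d=\bigoplus_{\ell\mid d}\alpha^*\Sigma_\ell$, and that all $\beta_n^*$ restrict to the same injective map on~$\Sigma_d$. The diamond operators are defined over $\QQ$, so $\Sigma_d$ is of \emph{$\mu$-type}, that is, its Cartier dual is constant.

\begin{lemma}\label{lem:lie}
Let $B\to B'$ be a homomorphism with finite kernel between abelian varieties over $\QQ$ that are semistable at~$p$. Suppose that the $p$-primary part $K$ of the kernel is of $\mu$-type, with Cartier dual~$K^\vee$. Then
\[\lambda(K)=\ker\bigl(\Lambda(B)\otimes A\to\Lambda(B')\otimes A\bigr)\]
is isomorphic to $\Hom(K^\vee,A)$, functorially in the pair $(B,K)$.
\end{lemma}

\begin{proof}
We work over $\ZZ_p$. As $p>2$, an injection of semistable abelian varieties extends to a closed immersion of N\'eron models \cite[7.5/4]{BLR}. Isogenies of degree prime to $p$ do not change the Lie algebra, so we may assume $B'=B/K$.

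Let $\mathcal B$ be the identity component of the N\'eron model of~$B$, and let $p^k$ kill~$K$. The quotient of $B[p^k]$ by the generic fibre of the finite part of $\mathcal B[p^k]$ is unramified, while $K$ has no non-zero unramified quotient. So the closure $\mathcal K$ of $K$ in $\mathcal B$ is finite and flat. By Raynaud's uniqueness theorem for finite flat models \cite[3.3.3]{Ray}, it is of multiplicative type. The quotient $\mathcal B/\mathcal K$ is the identity component of the N\'eron model of~$B'$. Hence the cokernel of the map on cotangent spaces is the cotangent space of $\mathcal K$, which is $K^\vee$. Now dualize.
\end{proof}

For a prime $\ell\mid N$, choose $\sigma_\ell\in\Lambda_\ell\otimes\QQ$ whose class generates the cyclic group $\lambda(\Sigma_\ell)$. We take $\sigma_\ell=0$ if $p\nmid\ell-1$.

\begin{lemma}\label{lem:saturation}
Let $N=md$, and let $k$ be the number of prime factors of~$m$. Then $\overline L_m/L_m$ has order $(\#\Sigma_d)^{2^k-1}$. It is generated by the vectors $(\alpha^*-\beta_n^*)\sigma_\ell$ with $n\mid m$ and $\ell\mid d$ prime.
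\end{lemma}

\begin{proof}
Consider the map $J_0(d)^{2^k}\to J_0(N)$ given by $(x_n)_{n\mid m}\mapsto\sum_n\beta_n^*x_n$, and let $K$ be the $p$-primary part of its kernel. By $k$ applications of Lemma~\ref{lem:ihara}, the analogous map $J_1(d)^{2^k}\to J_1(N)$ is injective on $p$-power torsion. So $K\subset\Sigma_d^{2^k}$, and $K$ is the subgroup given by $\sum_nx_n=0$, as in \cite{Rib84,Ling}. By Lemma~\ref{lem:lie}, we have $\overline L_m/L_m\cong\lambda(K)$, which gives the order. The group $K$ is generated by the copies of $\Sigma_\ell$ that are embedded by $\alpha^*$ in position $1$ and by $-\alpha^*$ in position~$n$. Functoriality of $\lambda$ gives the generators.
\end{proof}

\subsection{The extra endomorphisms}\label{sec:extra}

\begin{proposition}\label{prop:composite}
If $N/m$ is composite, then $E_m=\overline L_m$.
\end{proposition}

\begin{proof}
Let $n\mid m$, and let $\ell\equiv1\bmod p$ be a prime dividing $N/m$. By Lemma~\ref{lem:saturation}, it suffices to show $(\alpha^*-\beta_n^*)\sigma_\ell\in E_m$.

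Let $\pi:X_1(\ell)\to X_0(\ell)$ be the natural map. By the definition of $\sigma_\ell$, we have $\pi^*\sigma_\ell\in\Lambda(J_1(\ell))$. The curve $X_1(\ell)$ has good reduction at~$p$, so by the $q$-expansion principle this lattice is spanned by the vectors $T_i\partial$. Write $\pi^*\sigma_\ell=t_1\partial$ with $t_1$ a $\Zp$-linear combination of the $T_i$ on $J_1(\ell)$. Also write $\sigma_\ell=t\partial$ with $t$ a $\QQ$-linear combination of the $T_i$ on $J_0(\ell)$. The maps $\pi^*t\pi_*$ and $t_1$ commute with all $T_i$ and agree on~$\partial$, so they are equal. In particular, $\pi^*t\pi_*$ is integral.

In $H_1(X_0(\ell),\QQ)$, consider the mutually dual lattices
\[H^-=\pi_*H_1(X_1(\ell),\Zp)\qquad\text{and}\qquad H^+=(\pi^*)^{-1}H_1(X_1(\ell),\Zp).\]
We have just shown $tH^-\subset H^+$. The quotient of $H^+$ by $H_1(X_0(\ell),\Zp)$ is~$\Sigma_\ell$. So the difference of any two degeneracy pull-backs maps $H^+$ into $H_1(X_0(N),\Zp)$. Dually, the difference of any two push-forwards maps $H_1(X_0(N),\Zp)$ into~$H^-$.

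As $N/m$ is composite, it has a prime factor $\ell'\neq\ell$. By the above,
\begin{equation}\label{eq:extra}
\theta=(\alpha^*-\beta_n^*)\,t\,(\beta_{m*}-\beta_{m\ell'*})
\end{equation}
is an integral endomorphism of $J_0(N)$. As in the proof of Lemma~\ref{lem:triangular}, we find $\theta\in F_m$ and $v_m(\theta)=(\alpha^*-\beta_n^*)\sigma_\ell$.
\end{proof}

\begin{proposition}\label{prop:prime}
If $N/m$ is a prime~$\ell$, then $E_m=L_m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:saturation}, we may assume $\ell\equiv1\bmod p$. Then $\epsilon=1-b_\ell/(\ell+1)$ is integral. Let $\phi\in F_m$, and write $\phi=\sum_{m'\geq m}\phi_{m'}$ with $\phi_{m'}\in\cH_{m'}\otimes\QQ$.

Every divisor $m'>m$ of $N$ is divisible by~$\ell$, and $\beta_{\ell*}\epsilon=0$, so $\phi_{m'}\epsilon=0$. On the other hand, $\beta_{m*}b_\ell$ factors through $J_0(1)=0$. Therefore $\phi_m=\phi\epsilon$ is integral.

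Write $\phi_m=\sum_{n\mid m}\beta_n^*t_n\beta_{m*}$ with $t_n\in R_\ell\otimes\QQ$. The description of $K$ in the proof of Lemma~\ref{lem:saturation} shows that $\beta_m^*$ is injective on $p$-power torsion. So $\beta_{m*}$ is surjective on homology, and $\sum_n\beta_n^*t_n$ is integral. The $t_n$ are self-dual, so $\sum_nt_n\beta_{n*}$ is integral too. Its value at $w_n\partial$ is $t_n\partial$ plus terms involving only $t_{n'}$ for proper divisors $n'$ of~$n$. By induction on~$n$, we get $t_n\partial\in\Lambda_\ell$, and hence $t_n\in R_\ell$ by Lemma~\ref{lem:triangular}. So $v_m(\phi)=v_m(\phi_m)\in L_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
For $m=N$, we have $\overline L_m=0$. By \eqref{eq:index}, Lemma~\ref{lem:saturation} and the last two propositions, the index has the same $p$-part as
\[\prod_{\substack{d\mid N\\ d\text{ composite}}}\varphi(d)^{2^{\omega(N/d)}-1},\]
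where $\omega$ counts prime factors. For each prime $\ell\mid N$, the factor $\ell-1$ occurs here with exponent
\[\sum_{k=0}^{r-2}\binom{r-1}{k}(2^k-1)=3^{r-1}-2^r+1.\qedhere\]
\end{proof}

Example~\ref{ex:66} is \eqref{eq:extra} with $p=5$, $\ell=11$, $\ell'=2$ and $m=n=3$. As $J_0(11)$ is an elliptic curve and $\#\Sigma_{11}=5$, we can take $t=1/5$. Then $\theta$ is integral at $5$ by the proof of Proposition~\ref{prop:composite}, and visibly so at all other primes. It is not in $\cH(66)$, because $v_3(\theta)\notin L_3$.

\section{Bonus section}\label{sec:bonus}

\subsection{Intermediate curves}

Theorem~\ref{thm:one} limits the failure for all the curves considered by Kani.

\begin{corollary}\label{cor:between}
Let $\pi:X_1(M)\to X$ and $\pi':X_1(N)\to X'$ be quotients by groups of diamond operators. Then $\Hom(J,J')/\cH(X,X')$ is killed by $\deg(\pi)\deg(\pi')$. In particular, for every~$N$, the group $\End(J_0(N))/\cH(X_0(N),X_0(N))$ is killed by $\varphi(N)^2$.
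\end{corollary}

\begin{proof}
For $\phi:J\to J'$, we have $\deg(\pi)\deg(\pi')\phi=\pi'_*(\pi'^*\phi\pi_*)\pi^*$. The map in parentheses comes from a modular correspondence by Theorem~\ref{thm:one}.
\end{proof}

\subsection{Modular exponents}

Let $B\subset J_1(N)$ be an abelian subvariety over~$\QQ$, and let $\epsilon_B\in\End(J_1(N))\otimes\QQ$ be the orthogonal projector onto it. The \emph{modular exponent} of $B$ is the exponent of the kernel of the polarization that $B$ inherits from $J_1(N)$. For $B$ attached to a newform, it is compared in \cite{ARS} with the denominator of $\epsilon_B$ in the commutative Hecke ring. With all modular correspondences, the comparison becomes an equality.

\begin{corollary}
The modular exponent of $B$ is the least $n\geq1$ such that $n\epsilon_B$ is induced by a modular correspondence.
\end{corollary}

\begin{proof}
It is the least $n$ such that $n\epsilon_B$ is an endomorphism \cite[Proposition 12.1.1]{BL}. Now apply Theorem~\ref{thm:one}.
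\end{proof}

\end{document}
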